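\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\hy}{\hat{\mathbf y}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator*{\avg}{avg}

\title{A short proof of the sampling theorem for hypergraph regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

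\begin{abstract}
Joos, Kim, K\"uhn and Osthus showed that, with high probability, a $k$-uniform
hypergraph and a large random induced subhypergraph satisfy the same regularity
instance, up to an arbitrarily small additive change $\delta$ in the regularity
parameter. We give a short proof of this theorem. It uses no regularity lemma,
and its only external ingredient is the Azuma--Hoeffding inequality. It also
shows that, for fixed $k$, a sample of size polynomial in $1/\delta$ suffices.
The main step enlarges the sample one vertex at a time and applies induction to
the link of the new vertex.
\end{abstract}
\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma~\cite{Sz78} splits the vertex set of a large
graph into boundedly many classes of almost equal size, so that between most
pairs of classes the edges are evenly spread. More precisely, a pair $(A,B)$ is
$(\epsilon,d)$-regular if the edge density between $A'\sub A$ and $B'\sub B$ is
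$d\pm\epsilon$ whenever $|A'|\ge\epsilon|A|$ and $|B'|\ge\epsilon|B|$. For many
purposes one only needs the numerical data of such a partition.

\begin{definition}
Let $\epsilon>0$, $t\ge2$ and $d:\binom{[t]}2\to[0,1]$. A graph satisfies the
\emph{regularity instance} $(\epsilon,t,d)$ if it has an equipartition
$V_1,\dots,V_t$ in which each pair $(V_i,V_j)$ is $(\epsilon,d(ij))$-regular.
\end{definition}

Regularity lemmas for $k$-uniform hypergraphs are due to Frankl and
R\"odl~\cite{FR02} (for $k=3$), R\"odl and Skokan~\cite{RS04} and
Gowers~\cite{Gow07}; see also R\"odl and Schacht~\cite{RS07}. They partition the
$j$-sets of vertices for every $j<k$. The numerical data of these partitions
again form a regularity instance.

\medskip

In property testing~\cite{GGR98} one tries to learn about a large structure
from a small random sample. Alon, Fischer, Newman and Shapira~\cite{AFNS09}
characterized the testable graph properties in terms of regularity instances. A
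central step was the following result, which we give in the form used
in~\cite{JKKO}.

\begin{theorem}[\cite{AFNS09}]\label{thm:graphs}
For every regularity instance $(\epsilon,t,d)$ and every small $\delta>0$ there
is $c>0$ such that the following holds for all large $q$. Let $Q$ be a uniformly
random set of $q$ vertices of a graph $G$. With probability at least
$1-e^{-cq}$, if one of $G$ and $G[Q]$ satisfies $(\epsilon,t,d)$, then the other
satisfies $(\epsilon+\delta,t,d)$.
\end{theorem}

For hypergraphs, Czygrinow and Nagle~\cite{CN11} showed that regularity passes
to random samples, though with a much weaker regularity parameter. Joos, Kim,
K\"uhn and Osthus~\cite{JKKO} proved the full analogue of
Theorem~\ref{thm:graphs}, and used it to characterize the testable hypergraph
properties~\cite{JKKO1}. Their proof strengthens the regular approximation lemma
of~\cite{RS07}, transfers a very fine regular partition to the sample
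using~\cite{CN11}, and rebuilds the required partition from the fine one.

We give a proof of their theorem which needs none of these steps and which yields
polynomial bounds. The statement is in Section~\ref{sec:main}, after the
necessary definitions. The proof rests on Lemma~\ref{lem:key}. This says that
sampling nearly preserves the maximum of a local average, where the maximum is
taken over all colourings of the sets of fewer than $k$ vertices.

Statements of this kind have a long history. For colourings of vertices,
Lemma~\ref{lem:key} is the subsampling theorem for dense constraint satisfaction
problems~\cite{GGR98,AVKK03,BHHS11,BCCFM26}. Colourings of pairs appear in the
work of Lov\'asz and Vesztergombi~\cite{LV13} on nondeterministic testing.
Carenini and Seth~\cite{CS26} recently obtained polynomial bounds for a problem
of this type, by approximating a graph using short vertex labels. Closest in
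scope is the theorem of Karpinski and Mark\'o~\cite{KM1,KM2} that
nondeterministically testable hypergraph parameters are testable. Their proofs
use weak regularity, combined with ultralimits in~\cite{KM1}, and the bound
in~\cite{KM2} is a tower of height linear in the uniformity. So what we
contribute in Lemma~\ref{lem:key} is the short proof and the polynomial bound,
rather than the qualitative statement.

Two ideas in that proof are borrowed. Colouring a vertex optimally against a
small random seed, with a union bound over the colourings of the seed, goes back
to Goldreich, Goldwasser and Ron~\cite{GGR98}. Adding vertices greedily in a
random order is the method of Mathieu and Schudy~\cite{MS08}. (Expected optima at
successive sizes are also compared in the cavity method~\cite{ASS03}, and by Bei
and Wu~\cite{BW26}.) Our additional observation is that colouring the sets
through a new vertex is an instance of the same problem with $k-1$ in place
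of~$k$.

\section{Concepts and notation}\label{sec:concepts}

The notions in this section are those of~\cite[Section~2]{JKKO}. We express them
through labels on sets of vertices.

\subsection{Hypergraphs}

A $k$-graph $H$ on $V$ is a subset of $\binom Vk$, and $H[U]$ is the $k$-graph it
induces on $U\sub V$. We write $\binom V{<k}$ for the family of all subsets of
$V$ with fewer than $k$ elements, and $W+z$ for $W\cup\{z\}$. An
\emph{equipartition} is a partition whose class sizes differ by at most one. All
random choices are uniform, $\avg$ denotes an average over a finite set, and
$\log$ has base~$2$. A hypothesis $a\ll b$ means that $a$ is at most a suitable
non-decreasing positive function of~$b$.

\subsection{Hypergraph regularity}

Let $j\ge2$ and let $P$ be a $j$-partite $(j-1)$-graph. (For $j=2$, this is a
subset of the union of two vertex classes.) Let $\cK_j(P)$ consist of the
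$j$-sets which have one vertex in each class and all of whose $(j-1)$-subsets
belong to $P$. For $d\in[0,1]$, a $j$-graph $G$ is \emph{$(\epsilon,d)$-regular
with respect to $P$} if
\[
 |G\cap\cK_j(F)|=(d\pm\epsilon)|\cK_j(F)|
 \quad\text{for all $F\sub P$ with }|\cK_j(F)|\ge\epsilon|\cK_j(P)|.
\]
In this case every $F\sub P$ satisfies
\begin{equation}\label{eq:lower}
 |G\cap\cK_j(F)|\ge d|\cK_j(F)|-\epsilon|\cK_j(P)|,
\end{equation}
since the right-hand side is at most $0$ when
$|\cK_j(F)|<\epsilon|\cK_j(P)|$.

\subsection{Families of partitions and the address space}

Let $k\ge2$ and $\ba=(a_1,\dots,a_{k-1})\in\N^{k-1}$ with $a_1\ge k$. We always
write $t:=\max_ia_i$, so $t\ge k\ge2$. An \emph{$\ba$-labelling} $\chi$ of $V$
gives each $S\sub V$ with $1\le|S|<k$ a label $\chi(S)\in[a_{|S|}]$. The labels
of the vertices define classes $V_1,\dots,V_{a_1}$. Put
$\cl(S):=\{i:S\cap V_i\ne\emptyset\}$, and call $S$ \emph{crossing} if
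$|\cl(S)|=|S|$.

For $2\le j\le k$, a \emph{$j$-address} $\hx$ consists of a set
$\Lambda\in\binom{[a_1]}j$ and a number $x_I\in[a_{|I|}]$ for each
$I\subsetneq\Lambda$ with $|I|\ge2$. The $j$-addresses form the address space
$\hat A(j,j-1,\ba)$, which has at most $t^{2^j-2}$ elements. The \emph{polyad}
$\hat P(\hx)$ consists of the crossing $(j-1)$-sets $S$ with $\cl(S)\sub\Lambda$
such that $\chi(T)=x_{\cl(T)}$ for all $T\sub S$ with $|T|\ge2$. We call
$\cK_j(\hat P(\hx))$ the \emph{cell} of $\hx$. Each crossing $j$-set lies in
exactly one cell, which is determined by the labels of its proper subsets.

A \emph{family of partitions} is built as follows. Split $V$ into $a_1$ nonempty
classes. Then, for $j=2,\dots,k-1$ in turn, split each nonempty cell of $j$-sets
into $a_j$ nonempty classes. At each stage the classes are numbered, so that
addresses make sense. Thus a family of partitions is the same as an
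$\ba$-labelling in which all these classes are nonempty, with the labels of
non-crossing sets ignored.

\subsection{Regularity instances}

Let $H$ be a $k$-graph on $V$, let $\chi$ be an $\ba$-labelling of $V$, and let
$d_{\ba,k}:\hat A(k,k-1,\ba)\to[0,1]$ be a \emph{density function}. A
\emph{requirement} is a triple $(\hx,G,d)$ of one of the following two types:
\begin{itemize}
\item $\hx$ is a $j$-address with $2\le j<k$,
 $G=\{J\in\binom Vj:\chi(J)=b\}$ for some $b\in[a_j]$, and $d=1/a_j$;
\item $\hx$ is a $k$-address, $G=H$ and $d=d_{\ba,k}(\hx)$.
\end{itemize}

\begin{definition}\label{def:equitable}
The labelling $\chi$ is \emph{$\epsilon$-equitable} if $V_1,\dots,V_{a_1}$ is an
equipartition and $G$ is $(\epsilon,d)$-regular with respect to $\hat P(\hx)$ for
every requirement $(\hx,G,d)$. An \emph{$(\epsilon,\ba,d_{\ba,k})$-equitable
partition} of $H$ is a family of partitions given by an $\epsilon$-equitable
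labelling.
\end{definition}

In~\cite{JKKO} the requirements of the first type are imposed on the classes
containing the subsets of each crossing $k$-set. This is the same condition:
every crossing $j$-set extends to a crossing $k$-set as $a_1\ge k$, and a
requirement with an empty cell is vacuous.

If $\epsilon<1/t$ and $|V|\ge a_1$, then every $\epsilon$-equitable labelling
gives a family of partitions. Indeed, \eqref{eq:lower} with $F=\hat P(\hx)$ shows
that every label occurs in every nonempty cell.

Finally, $(\epsilon,\ba,d_{\ba,k})$ is a \emph{regularity instance} if
$0<\epsilon\le\epsilon^*(t,k)$, where $\epsilon^*$ is a function fixed
in~\cite{JKKO}. The only one of its defining properties that we need is
$\epsilon^*(t,k)<t^{-4^k}/4$.

\section{Main result: sampling with polynomial bounds}\label{sec:main}

Here is the theorem of Joos, Kim, K\"uhn and Osthus.

\begin{theorem}[{\cite[Theorem~3.1]{JKKO}}]\label{thm:JKKO}
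Let $0<1/n<1/q\ll c\ll\delta\ll\epsilon\le1$ and $k\ge2$, and let
$(2\epsilon/3,\ba,d_{\ba,k})$ be a regularity instance. Let $H$ be a $k$-graph on
an $n$-set $V$ and let $Q$ be a random $q$-subset of $V$. With probability at
least $1-e^{-cq}$, both of the following statements are true.
\begin{enumerate}[label={\rm(Q\arabic*)}]
\item If $H$ has an $(\epsilon,\ba,d_{\ba,k})$-equitable partition, then $H[Q]$
 has an $(\epsilon+\delta,\ba,d_{\ba,k})$-equitable partition.
\item If $H[Q]$ has an $(\epsilon,\ba,d_{\ba,k})$-equitable partition, then $H$
 has an $(\epsilon+\delta,\ba,d_{\ba,k})$-equitable partition.
\end{enumerate}
\end{theorem}

We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
For each $k\ge2$ there is $C=C(k)$ such that the following holds. Let $\ba$, $t$
and $d_{\ba,k}$ be as in Section~\ref{sec:concepts}, let
$0<\delta\le\epsilon\le t^{-4^k}$, and let $n\ge q\ge\delta^{-C}$. Let $H$ be a
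$k$-graph on an $n$-set $V$ and let $Q$ be a random $q$-subset of $V$. Then
{\rm(Q1)} and {\rm(Q2)} hold with probability at least $1-\exp(-\delta^Cq)$.
\end{theorem}

This implies Theorem~\ref{thm:JKKO}. Indeed, the hypotheses there give
$\epsilon\le t^{-4^k}\le2^{-4^k}$, so $k$ is bounded in terms of $\epsilon$. The
hierarchy therefore allows us to assume that $\delta\le\epsilon$,
$c\le\delta^{C(k)}$ and $q\ge1/c$.

\medskip

Let us outline the proof. The $k$-graph $H[U]$ has an equitable partition if
\emph{there is} a labelling such that \emph{every} subgraph of a polyad has the
right density. So its failure to have one can be measured by a number
\[
 D(U)=\min_\chi\max_\psi D_{\chi,\psi}(U),
\]
where $\chi$ encodes the labelling and $\psi$ encodes the subgraph. For fixed
$\chi$ and $\psi$, the number $D_{\chi,\psi}(U)$ is a Lipschitz function of
boundedly many densities, so a sample estimates it well. In
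Section~\ref{sec:key} we prove the following principle.
\begin{quote}\em
If a quantity can be estimated from a sample for each fixed colouring of the
small sets, then so can its maximum and its minimum over all colourings.
\end{quote}
In Section~\ref{sec:sampling} we apply this twice to see that $D(Q)$ is close to
$D(V)$. This gives (Q1) and (Q2) together.

\section{Two tools: concentration and counting}

The first tool is a standard consequence of the Azuma--Hoeffding
inequality~\cite{Hoe63}. We use that inequality in the following form: if $Z$ is
a sum of $q$ martingale differences, each of absolute value at most $b$, then
$\E e^{\lambda Z}\le e^{\lambda^2qb^2/2}$ for all real $\lambda$.

\begin{lemma}\label{lem:conc}
Let $1\le m\le q\le|V|$ and $h_1,\dots,h_L:\binom Vm\to[0,1]$. Let $Q$ be a
random $q$-subset of $V$, and let $Z_i$ be the average of $h_i$ over $\binom Qm$
minus its average over $\binom Vm$. Then
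\begin{enumerate}[label={\rm(\roman*)}]
\item $\mathbb P[|Z_i|>x]\le2\exp(-x^2q/(2m^2))$ for all $i$ and all $x>0$;
\item $\E\max_i|Z_i|\le m\sqrt{2\ln(2L)/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E Z_i=0$, and exchanging one vertex of $Q$ changes $Z_i$ by at most
$m/q$. Reveal the vertices of $Q$ one by one. Two possible values of the next
vertex lead to samples which can be coupled, by transposing these values, so as
to differ in at most one vertex. So the martingale differences are at most $m/q$
in absolute value, and $\E e^{\lambda Z_i}\le e^{\lambda^2m^2/(2q)}$. Markov's
inequality gives~(i). For $\lambda>0$, Jensen's inequality gives
\[
 \E\max_i|Z_i|\le\frac1\lambda\ln\sum_i\E(e^{\lambda Z_i}+e^{-\lambda Z_i})
 \le\frac{\ln(2L)}\lambda+\frac{\lambda m^2}{2q},
\]
and optimizing $\lambda$ gives~(ii).
\end{proof}

The second tool says that cells are not too small. It is a crude form of the
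counting lemma of Kohayakawa, R\"odl and Skokan~\cite{KRS02}, and we include the
usual telescoping proof.

\begin{lemma}\label{lem:count}
Let $\epsilon\le t^{-4^k}$ and let $\chi$ be an $\epsilon$-equitable
$\ba$-labelling of a set of $n\ge t$ vertices. Then the cell of every $j$-address
$\hx$ has at least $2\epsilon n^j$ elements.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the index set of $\hx$. Choose $v_i\in V_i$ at random,
independently for all $i\in\Lambda$, and write $v_I:=\{v_i:i\in I\}$. List the
proper subsets of $\Lambda$ of size at least $2$ as $I_1,\dots,I_\ell$, in order
of non-decreasing size. Let $\pi_h$ be the probability that
$\chi(v_{I_l})=x_{I_l}$ for all $l\le h$, so $\pi_0=1$.

Consider $I=I_h$, let $\hy$ be the restriction of $\hx$ to $I$, and fix the
vertices $v_i$ with $i\notin I$. Each of the first $h-1$ conditions involves only
a proper subset of $v_I$. Moreover, they include the conditions on all proper
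subsets of $v_I$ of size at least $2$. So the choices of $v_I$ which satisfy them
form a set $\cK_{|I|}(F)$ with $F\sub\hat P(\hy)$. Applying~\eqref{eq:lower} and
averaging over the fixed vertices, we obtain $\pi_h\ge\pi_{h-1}/t-\epsilon$.

As $\ell\le2^k$, it follows that
$\pi_\ell\ge t^{-2^k}-2^k\epsilon\ge t^{-2^k}/2$. Each vertex class has at least
$n/(2t)$ elements. So the size of the cell is at least
$\frac12t^{-2^k}(2t)^{-k}n^j\ge t^{-2^k-2k-1}n^j\ge2\epsilon n^j$.
\end{proof}

\section{Optimal colourings of random samples}\label{sec:key}

Let $k\ge0$ and $r\ge2$. A \emph{$(k,r)$-colouring} of $U$ is a map
$\binom U{<k}\to[r]$. Note that the empty set is coloured if $k\ge1$, and that
there is just one colouring if $k=0$. We use the same letter for a colouring and
for its restrictions to subsets of $U$.

An \emph{$m$-local function} $f$ on $V$ assigns a number $f(M,\phi)\in[0,1]$ to
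each $m$-set $M\sub V$ and each $(k,r)$-colouring $\phi$ of $M$. For $U\sub V$
with $|U|\ge m$, let
\[
 f(U,\chi):=\avg_{M\in\binom Um}f(M,\chi)
 \qquad\text{and}\qquad
 f^*(U):=\max_\chi f(U,\chi),
\]
where $\chi$ ranges over the $(k,r)$-colourings of $U$. Put
$\gamma_k:=1/(2^{k+1}k!)$. Thus $\gamma_k=\gamma_{k-1}/(2k)\le1/4$ for $k\ge1$.

\begin{lemma}\label{lem:key}
For each $k\ge0$ there is $C_k$ such that the following holds. Let $f$ be an
$m$-local function on $V$ with respect to $(k,r)$-colourings, and let $Q$ be a
random $q$-subset of $V$, where $\max\{m,1\}\le q\le|V|$. Then
\[
 0\le\E f^*(Q)-f^*(V)\le C_km^kq^{-\gamma_k}\log r.
\]
\end{lemma}

\begin{proof}
For the lower bound, restrict an optimal colouring of $V$ to $Q$. We prove the
upper bound by induction on $k$. If $k=0$ or $m=0$, then $\E f^*(Q)=f^*(V)$, so
let $k,m\ge1$. We may assume that $q\ge(2m)^{2k}$, since otherwise
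$m^kq^{-\gamma_k}\ge1/2$ and the bound is trivial for $C_k\ge2$.

Let $n:=|V|$, and let $\mu_u$ be the expectation of $f^*(U)$ for a random
$u$-subset $U$ of $V$. We need to bound $\mu_q-\mu_n$, and we do so by bounding
$\mu_u-\mu_{u+1}$ for $q\le u<n$. Put $s:=\lfloor u^{1/(2k)}\rfloor$, so that
$2m\le s\le u/2$.

For $W\sub V$ with $|W|\ge m-1$, a colouring $\phi$ of $W$ and $z\in V\sm W$,
define
\[
 g(W,\phi,z):=\max_{\phi'}\avg_{M'\in\binom W{m-1}}f(M'+z,\phi'),
\]
where $\phi'$ ranges over the extensions of $\phi$ to $W+z$. This is the best
value that can be achieved on the $m$-sets through $z$.

Let $U$ be a random $u$-subset of $V$, and let $\chi$ be an optimal colouring of
$U$, chosen as a function of $U$. Given $U$, choose a random $s$-subset $X$ of
$U$. Then choose random vertices $y\in U\sm X$ and $z\in V\sm U$. The set $U+z$
is a random $(u+1)$-subset of $V$, and a fraction $m/(u+1)$ of its $m$-subsets
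contain $z$. By extending $\chi$ optimally to $U+z$, we see that
\begin{equation}\label{eq:step}
 \mu_{u+1}\ge\Big(1-\frac m{u+1}\Big)\mu_u+\frac m{u+1}\,\E g(U,\chi,z).
\end{equation}
We now compare $\mu_u$ with $\E g(U,\chi,z)$ in three steps.

\smallskip\noindent\textbf{Step 1.} \emph{Passing to the small set $X$.}
The colouring $\chi$ is itself one of the extensions allowed in $g(X,\chi,y)$.
Given $U$, a random $(m-1)$-subset of $X$ together with $y$ forms a random
$m$-subset of $U$. Hence
\begin{equation}\label{eq:one}
 \mu_u\le\E g(X,\chi,y).
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{Replacing the old vertex $y$ by the new
vertex $z$.}
Condition on $X$. There are at most $r^{s^k}\le r^{\sqrt u}$ colourings $\phi$ of
$X$, and each defines a function $g(X,\phi,\cdot)$ on $V\sm X$. Both $U\sm X$ and
$V\sm U$ are random subsets of $V\sm X$, of sizes $u-s$ and $n-u$ respectively.
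Apply Lemma~\ref{lem:conc}(ii), with $1$ in place of $m$, to each of these two
sets. As $2\ln(2r^{\sqrt u})\le4\sqrt u\log^2r$, this gives
\[
 \E\max_\phi\Big|\avg_{v\in U\sm X}g(X,\phi,v)-\avg_{v\in V\sm U}g(X,\phi,v)\Big|
 \le2u^{1/4}\Big(\frac1{\sqrt{u-s}}+\frac1{\sqrt{n-u}}\Big)\log r.
\]
The maximum covers the restriction of $\chi$ to $X$, however this depends on $U$.
Since $u-s\ge u/2$, we obtain
\begin{equation}\label{eq:two}
 \E g(X,\chi,y)\le\E g(X,\chi,z)
 +\Big(3u^{-1/4}+\frac{2u^{1/4}}{\sqrt{n-u}}\Big)\log r.
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{Returning to $U$ by induction.}
Condition on $U$ and $z$, and thus on $\chi$. Extending $\chi$ from a set
$W\sub U$ to $W+z$ amounts to choosing a $(k-1,r)$-colouring $\psi$ of $W$, where
$\psi(S)$ is the colour of $S+z$. For $M'\in\binom U{m-1}$, let $f_z(M',\psi)$ be
the value of $f$ on $M'+z$ under the colouring given by $\chi$ and $\psi$. Then
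$f_z$ is an $(m-1)$-local function on $U$ with respect to $(k-1,r)$-colourings,
and $f_z^*(W)=g(W,\chi,z)$. The set $X$ is still a random $s$-subset of $U$, and
$s^{-\gamma_{k-1}}\le2u^{-\gamma_k}$. So the induction hypothesis yields
\begin{equation}\label{eq:three}
 \E g(X,\chi,z)\le\E g(U,\chi,z)+2C_{k-1}m^{k-1}u^{-\gamma_k}\log r.
\end{equation}

\smallskip
Combining \eqref{eq:step}--\eqref{eq:three}, and using $\gamma_k\le1/4$ and
$u\ge q$, we find that
\[
 \mu_u-\mu_{u+1}\le
 \Big((2C_{k-1}+3)u^{-1-\gamma_k}+\frac{2q^{-\gamma_k}}{\sqrt{u(n-u)}}\Big)
 m^k\log r.
\]
Now sum over $q\le u<n$. Since
$\sum_{u\ge q}u^{-1-\gamma_k}\le2q^{-\gamma_k}/\gamma_k$ and
$\sum_{u=1}^{n-1}(u(n-u))^{-1/2}\le4$, the lemma holds with
$C_k:=2(2C_{k-1}+3)/\gamma_k+8$.
\end{proof}

We can now make the principle from Section~\ref{sec:main} precise. Call a
function $p:2^V\to[0,1]$ \emph{$(A,\alpha)$-estimable} if
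\[
 |\E p(Q)-p(U)|\le Aq^{-\alpha}
\]
whenever $U\sub V$, $1\le q\le|U|$ and $Q$ is a random $q$-subset of $U$.

\begin{corollary}\label{cor:max}
Let $k\ge1$ and $0<\alpha\le1$. For each $(k,r)$-colouring $\chi$ of $V$, let
$p_\chi$ be an $(A,\alpha)$-estimable function. Suppose that $p_\chi(U)$ depends
only on $U$ and the restriction of $\chi$ to $U$. Then $\max_\chi p_\chi$ and
$\min_\chi p_\chi$ are $(2A+2^kC_k\log r,\ \alpha\gamma_k/(2k))$-estimable.
\end{corollary}

\begin{proof}
Let $p:=\max_\chi p_\chi$ and let $Q$ be a random $q$-subset of $U\sub V$. Put
$m:=\lceil q^{\gamma_k/(2k)}\rceil\le q$, and define an $m$-local function by
$f(M,\chi):=p_\chi(M)$. For every $W\sub V$ with $|W|\ge m$, estimability gives
$|f(W,\chi)-p_\chi(W)|\le Am^{-\alpha}$ for all $\chi$, and so
$|f^*(W)-p(W)|\le Am^{-\alpha}$. Applying Lemma~\ref{lem:key} on the set $U$, we
obtain
\[
 |\E p(Q)-p(U)|\le2Am^{-\alpha}+C_km^kq^{-\gamma_k}\log r
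 \le2Aq^{-\alpha\gamma_k/(2k)}+2^kC_kq^{-\gamma_k/2}\log r.
\]
This proves the claim for the maximum. For the minimum, consider $1-p_\chi$.
\end{proof}

\section{Sampling an equitable partition}\label{sec:sampling}

In this section we prove Theorem~\ref{thm:main}. Fix $H$ and the parameters in
that theorem, and recall that $2\le k\le t$ and
$\delta\le\epsilon\le t^{-4^k}\le t^{-16}$.

\subsection{The defect of a vertex set}

We regard a $(k,t)$-colouring $\chi$ of $V$ as an $\ba$-labelling, by ignoring
the empty set and reading $\chi(S)$ as $\min\{\chi(S),a_{|S|}\}$. Every
$\ba$-labelling arises in this way. For $U\sub V$, the polyads and cells of the
restricted labelling are those induced on $U$.

Let $\psi$ be a $(k,2)$-colouring of $V$. For the cell $K$ of a $j$-address
$\hx$, put
\[
 K^\psi:=\Big\{J\in K:\psi(S)=1\text{ for all }S\in\tbinom J{j-1}\Big\}.
\]
As $\psi$ varies, $K^\psi$ runs through exactly the sets $\cK_j(F)$ with
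$F\sub\hat P(\hx)$.

Let $U\sub V$ with $|U|\ge k$. For $\cA\sub\binom Vj$, let
$\rho(\cA):=|\cA\cap\binom Uj|/\binom{|U|}j$ be the density of $\cA$ in $U$.
Define $D_{\chi,\psi}(U)$ to be the largest of the following numbers, where
$i\in[a_1]$, the triple $(\hx,G,d)$ is a requirement, and $K$ is the cell of
$\hx$:
\begin{enumerate}[label={\rm(D\arabic*)}]
\item $|\rho(V_i)-1/a_1|$;
\item $2\epsilon-\rho(K)$;
\item $\min\big\{\rho(K^\psi)-\epsilon\rho(K),\ \
 |\rho(G\cap K^\psi)-d\rho(K^\psi)|-\epsilon\rho(K^\psi)\big\}$.
\end{enumerate}
For $|U|<k$ put $D_{\chi,\psi}(U):=0$. Then $D_{\chi,\psi}(U)$ lies in $[0,1]$,
and it depends on $\chi$ and $\psi$ only through their restrictions to $U$.
Moreover,
\begin{equation}\label{eq:lip}
 \text{\em if each density changes by at most $x$, then $D_{\chi,\psi}(U)$
 changes by at most $3x$.}
\end{equation}
The \emph{defect} of $U$ is $D(U):=\min_\chi\max_\psi D_{\chi,\psi}(U)$.

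\begin{lemma}\label{lem:defect}
Let $U\sub V$ with $|U|=u\ge\delta^{-4}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $H[U]$ has an $(\epsilon,\ba,d_{\ba,k})$-equitable partition, then
 $D(U)\le1/u$.
\item If $D(U)\le\delta^4$, then $H[U]$ has an
 $(\epsilon+\delta,\ba,d_{\ba,k})$-equitable partition.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\chi$ extend an $\epsilon$-equitable labelling of $U$, and let
$\psi$ be arbitrary. The terms (D1) are at most $1/u$. The terms (D2) are at most
$0$ by Lemma~\ref{lem:count}, and the terms (D3) are at most $0$ by the
definition of regularity.

For (ii), choose $\chi$ attaining $D(U)$. By (D1), we can make the vertex classes
in $U$ an equipartition by relabelling at most
$a_1(\delta^4u+1)\le2t\delta^4u$ vertices. Keep the labels of all larger sets.
Only sets containing a relabelled vertex are affected, so each density changes by
at most $2kt\delta^4$. By~\eqref{eq:lip}, the new labelling $\chi'$ satisfies
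\[
 D_{\chi',\psi}(U)\le7kt\delta^4\le\delta^3\quad\text{for all }\psi.
\]

Consider a requirement $(\hx,G,d)$ for $\chi'$, with cell $K$. By (D2), we have
$\rho(K)\ge2\epsilon-\delta^3\ge\delta$. Suppose that
$\rho(K^\psi)\ge(\epsilon+\delta)\rho(K)$. Then the first entry in (D3) is at
least $\delta^2>\delta^3$, so the second is at most $\delta^3$. Since also
$\rho(K^\psi)\ge\delta^2$, we get
\[
 |\rho(G\cap K^\psi)-d\rho(K^\psi)|\le\epsilon\rho(K^\psi)+\delta^3
 \le(\epsilon+\delta)\rho(K^\psi).
\]
Thus the restriction of $\chi'$ to $U$ is $(\epsilon+\delta)$-equitable for
$H[U]$. As $\epsilon+\delta<1/t$, it gives a family of partitions.
\end{proof}

\subsection{The defect of a random sample}

\begin{lemma}\label{lem:estimable}
There are $B\ge1$ and $0<\alpha\le1$, depending only on $k$, such that $D$ is
$(B/\delta,\alpha)$-estimable.
\end{lemma}

\begin{proof}
We first show that each $D_{\chi,\psi}$ is $(1/\delta,1/2)$-estimable. Let $Q$ be
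a random $q$-subset of $U\sub V$. The required bound is trivial for $q<k$, so let
$q\ge k$. There are at most $kt^{2^k}$ requirements, so $D_{\chi,\psi}$ involves
at most $t+3kt^{2^k}\le1/\delta$ densities. Each density in a set of at least $k$
vertices is the average of the corresponding densities in its $k$-subsets. Hence
Lemma~\ref{lem:conc}(ii) and~\eqref{eq:lip} give
\[
 \E|D_{\chi,\psi}(Q)-D_{\chi,\psi}(U)|\le3k\sqrt{2\ln(2/\delta)/q}
 \le\delta^{-1}q^{-1/2}.
\]
Now apply Corollary~\ref{cor:max} twice: first to the maximum over $\psi$, for
each fixed $\chi$, and then to the minimum over $\chi$. As $\log t\le1/\delta$,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $B$ and $\alpha$ as in Lemma~\ref{lem:estimable}, put
\[
 m:=\lceil(8B/\delta^5)^{1/\alpha}\rceil
 \qquad\text{and}\qquad c:=\delta^8/(64m^2).
\]
Since $\delta\le1/2$, we can choose $C=C(k)$ such that $\delta^C\le c$. Then
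$q\ge1/c\ge\max\{m,2\delta^{-4}\}$.

For $U\sub V$ with $|U|\ge m$, let $\bar D(U)$ be the average of $D$ over
$\binom Um$. Lemma~\ref{lem:estimable} gives $|\bar D(U)-D(U)|\le\delta^4/8$ for
every such $U$. By Lemma~\ref{lem:conc}(i),
\[
 \mathbb P\big[|\bar D(Q)-\bar D(V)|>\delta^4/4\big]\le2e^{-2cq}\le e^{-cq}.
\]
So with probability at least $1-\exp(-\delta^Cq)$ we have
$|D(Q)-D(V)|\le\delta^4/2$. Assume that this is the case.

Suppose that one of $H$ and $H[Q]$ has an $(\epsilon,\ba,d_{\ba,k})$-equitable
partition. By Lemma~\ref{lem:defect}(i), its vertex set has defect at most
$1/q\le\delta^4/2$. So the vertex set of the other has defect at most $\delta^4$,
and Lemma~\ref{lem:defect}(ii) provides the required
$(\epsilon+\delta,\ba,d_{\ba,k})$-equitable partition. This proves both (Q1)
and~(Q2).
\end{proof}

\end{document}
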